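\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\n}{{\mathbf n}}
\newcommand{\m}{{\mathbf m}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\drc}[1]{\mathbf P^{\emptyset,\emptyset}_{#1}}
\newcommand{\cn}{\stackrel{\n_1+\n_2}{\longleftrightarrow}}
\newcommand{\cx}{\stackrel{\xi}{\longleftrightarrow}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the boundary estimate\\ for the critical double random current}
\author{Claude}
\date{Autonomous unpublished manuscript}

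\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin, Lis and Qian proved that large clusters of the critical planar double random current stay away from a free boundary, however rough. At scale $R$, they bound the probability of coming within distance $r$ of the boundary between $c/\log(R/r)$ and $C/\log\log(R/r)$. We give a simpler proof of their theorem, which also yields the upper bound $C/\log(R/r)$ that they predicted. We enlarge the current to a positively associated percolation and prove one conditional first moment estimate for it. The lower bound then follows by a second moment computation, and the upper bound by a recursion on dyadic squares.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Conformal invariance of the critical double random current on $\Z^2$ was established by Duminil-Copin, Lis and Qian in \cite{DLQ1,DLQ2}. The main result of the second paper, \cite[Theorem~1.2]{DLQ2}, says that large clusters rarely approach a free boundary. In \cite{DLQ1} it serves to identify the boundary values of the limiting height function.

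Two things make this estimate delicate. The double random current has no FKG inequality. Moreover, the expected number of boxes of size $r$ along the boundary that are reached from the bulk is of order one for every $r$, so a union bound gives nothing. The proof in \cite{DLQ2} conditions on one such box being reached and shows that many others are reached too. This requires a multiscale study of two currents with sources in a rough domain.

The proof below makes no such conditioning. Its crossing estimates concern only square annuli, and the shape of the boundary enters through two random walk estimates.

\subsection{Definition of the model}

Distances are measured in the sup-norm $|\cdot|$. We write $\Lambda_n(z):=z+[-n,n]^2$ and $\Lambda_n:=\Lambda_n(0)$. A \emph{square} has axis-parallel sides and corners in $\Z^2$, and is viewed as a closed region or as a subgraph of $\Z^2$, as convenient.

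A \emph{domain} $\Omega$ consists of the vertices and edges of $\Z^2$ on or inside a self-avoiding polygon. Its boundary $\partial\Omega$ is the set of its vertices of degree less than four. These lie on the polygon, and every other vertex of the polygon has a neighbour in $\partial\Omega$. Set $\partial_r\Omega:=\{x\in\Omega:\dist(x,\partial\Omega)\le r\}$. A domain is \emph{$R$-centred} if it contains $\Lambda_{2R}$ but not $\Lambda_{3R}$.

Fix $\beta:=\frac12\log(1+\sqrt2)$. On a finite graph $G$, possibly with loops and multiple edges, $\langle\cdot\rangle_G$ denotes the Ising measure with weights $\exp(\beta\sum_{xy\in E(G)}\sigma_x\sigma_y)$, and $\sigma_A:=\prod_{x\in A}\sigma_x$. A \emph{current} is a map $\n:E(G)\to\{0,1,2,\dots\}$. Its weight is $w(\n):=\prod_e\beta^{\n_e}/\n_e!$, and its set of \emph{sources} $\partial\n$ consists of the vertices at which the total current is odd (loops count twice). Let $Z^A(G)$ be the total weight of the currents with $\partial \n=A$.

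Under $\drc G$, the currents $\n_1$ and $\n_2$ are independent and sourceless, each with law $w(\cdot)/Z^\emptyset(G)$. Their sum is the \emph{double random current}. We write $A\cn B$ if $A$ and $B$ are joined by a path, possibly of length zero, on whose edges $\n_1+\n_2>0$.

\subsection{Main result}

\begin{theorem}[Probability of approaching the boundary]\label{thm:main}
There exist $c,C>0$ such that for all integers $1\le r\le R$ and every $R$-centred domain $\Omega$,
\[
\frac{c}{\log(2R/r)}\le\drc\Omega[\Lambda_R\cn\partial_r\Omega]\le\frac{C}{\log(2R/r)}.
\]
The upper bound holds for every domain containing $\Lambda_{2R}$. The lower bound remains true with $\partial_r\Omega\cap\Lambda_{4R}$ in place of $\partial_r\Omega$.
\end{theorem}

This contains \cite[Theorem~1.2]{DLQ2}; the factor $2$ only keeps the denominators away from zero when $r$ is close to $R$. The upper bound obtained there is of order $1/\log\log(R/r)$, and the rate above is stated as a prediction. The tightness and four-arm theorems of \cite{DLQ2} are separate results, which we do not revisit.

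Several ingredients come from earlier work. We keep from \cite{DLQ2} the idea of counting boundary boxes, the use of a second moment for the lower bound, and the device of merging vertices. Lemma~\ref{lem:merge} is a special case of their Proposition~3.1 and Lemma~3.2, and we prove it in full. We do not need their mixing property in rough quads, their monotonicity in sources, or their Lemmas~4.3 and~4.5, which carry most of their upper bound. Nor do we need the results they import from \cite{AD21,CDH16}.

The edges of zero current are described below by spins on the dual lattice. This point of view appears in the work of Lis \cite{Lis} and of Alcalde L\'opez, Heeney and Lis \cite{AHL}; the latter prove FKG and crossing estimates for the dual percolation. Section~\ref{sec:envelope} is a self-contained variant, based on circuits of double pluses as in Glazman and Manolescu \cite{GM}.

The recursion for the upper bound is modelled on Kolmogorov's estimate for critical branching processes and on Lyons' capacity bound for percolation on trees \cite{Lyo92}. Capacity criteria for planar hitting probabilities are also the subject of the recent preprint \cite{Cap}, and we claim no priority for that general principle.

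\paragraph{Organization} Section~\ref{sec:background} states the published results we rely on and derives two harmonic estimates from them. Section~\ref{sec:prelim} deals with merged vertices and with the enlarged percolation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Unless indicated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line.

\section{Background}\label{sec:background}

\subsection{Correlation identities and inequalities}

For a set $U$ of vertices, $G/U$ is the graph in which $U$ is merged into a single vertex; edges inside $U$ become loops. In $G/U$, the symbol $\sigma_U$ stands for the spin of that vertex. The current expansion and the switching lemma \cite{GHS,Aiz82} give
\begin{equation}\label{eq:switch}
\langle\sigma_A\rangle_G=\frac{Z^A(G)}{Z^\emptyset(G)},\qquad \drc G[x\cn y]=\langle\sigma_x\sigma_y\rangle_G^2 .
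\end{equation}
Griffiths' inequalities state that $\langle\sigma_A\sigma_B\rangle_G\ge\langle\sigma_A\rangle_G\langle\sigma_B\rangle_G$, that $\langle\sigma_A\rangle_G\ge0$, and that $\langle\sigma_A\rangle_G$ increases when edges are added or vertices are merged. An Ising measure conditioned on the values of some spins is positively associated (FKG) and is stochastically increasing in those values. See \cite[Chapter~3]{FV} for these facts.

\subsection{Crossing estimates for the random cluster model}

The critical random cluster measure $\phi_G$ gives a set $\omega$ of open edges a weight $\sqrt2^{\,|\omega|}\,2^{k(\omega)}$, where $k(\omega)$ is the number of clusters. Conditioning on the states of some edges amounts to contracting the open ones and deleting the closed ones. Giving independent uniform signs to the clusters produces the Ising model (the Edwards--Sokal coupling). In particular, $\langle\sigma_A\rangle_G$ is the $\phi_G$-probability that every cluster contains an even number of vertices of $A$. See \cite{Gri06}.

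The next statement is the usual consequence, by FKG and duality, of the crossing bounds for rectangles in \cite[Theorem~1]{DHN}.

\begin{theorem}[Duminil-Copin, Hongler and Nolin]\label{thm:RSW}
Let $S\subset S'$ be squares with $\dist(S,\partial S')\ge\delta\diam S'>0$. Consider the critical random cluster model in the annulus between them, with arbitrary boundary conditions. With probability at least $c(\delta)>0$ there is an open circuit around $S$. With probability at least $c(\delta)$ no open path crosses the annulus.
\end{theorem}

\subsection{Harmonic estimates for boundary correlations}

Let $D$ be a domain and let $I$ be a proper arc of its polygon, containing at least one edge. We use two continuous-time random walks. They involve an absolute constant $\kappa>0$, fixed in \cite{DHN}, whose value plays no role here.
\begin{itemize}[noitemsep]
\item The first jumps along each edge of $D$ at rate $1$, and is killed at a vertex $v$ at rate $\kappa_v:=\kappa(4-\deg_Dv)$. Let $h^\bullet(x)$ be the probability that it reaches $I$ from $x$.
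\item The second moves on faces. It crosses the edges of $I$ at rate $\kappa$ and all other edges at rate $1$. Let $h^\circ(f)$ be the probability that, started from $f$, it first leaves $D$ through $I$.
\end{itemize}
For an edge $e$ of the polygon, $f_e$ denotes the face of $D$ next to $e$. The following is the uniform comparability proposition of \cite[Section~3.1]{DHN}, a consequence of Smirnov's fermionic observable \cite{Smi10}. We state it in terms of spins: $\langle\sigma_I\sigma_x\rangle_{D/I}$ is the probability that $x$ is connected to the wired arc $I$.

\begin{theorem}[Duminil-Copin, Hongler and Nolin]\label{thm:harmonic}
If $x\notin I$ is an endpoint of an edge $e$ of the polygon of $D$, then
\[
h^\circ(f_e)\le\langle\sigma_I\sigma_x\rangle_{D/I}^2\le h^\bullet(x).
\]
\end{theorem}

We need only a summed form of each inequality. The first comes from the Dirichlet principle.

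\begin{lemma}\label{lem:up}
Let $\delta>0$ and $n\ge1$. For every domain $\Omega$ and every square $S$ of diameter at most $n$,
\[
\sum_{x\in\partial\Omega\cap S}\ \sum_{y\in\partial\Omega:\,|x-y|\ge\delta n}\langle\sigma_x\sigma_y\rangle_\Omega^2\le C(\delta).
\]
\end{lemma}

\begin{proof}
By covering $S$ with smaller squares, it suffices to bound the sum over $x\in\Lambda_k(z)$ and $y\notin\Lambda_{2k}(z)$, uniformly in $k\ge1$ and $z\in\Z^2$. Apply Theorem~\ref{thm:harmonic} to $\Omega$, with $I$ a single edge of the polygon containing $y$. Once the walk is in $I$, it has probability at least $c$ of being killed at $y$. Hence $\langle\sigma_x\sigma_y\rangle_\Omega^2$ is at most $C$ times the probability that the walk from $x$ is killed at $y$. The sum over $y$ is therefore at most $Cg(x)$, where $g(x)$ is the probability of leaving $\Lambda_{2k}(z)$ when the killing is kept only in $\Lambda_k(z)$.

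Among functions on $\Omega$ equal to $1$ outside $\Lambda_{2k}(z)$, the function $g$ minimizes the quadratic form
\[
\mathcal E(\psi,\psi):=\sum_{vv'\in E(\Omega)}(\psi(v)-\psi(v'))^2+\sum_{v\in\Omega\cap\Lambda_k(z)}\kappa_v\psi(v)^2 .
\]
In particular $\mathcal E(g,1-g)=0$. Taking $\psi:=\min\{1,\dist(\cdot,\Lambda_k(z))/k\}$, we obtain
\[
\kappa\sum_{x\in\partial\Omega\cap\Lambda_k(z)}g(x)\le\mathcal E(g,1)=\mathcal E(g,g)\le\mathcal E(\psi,\psi)\le C.\qedhere
\]
\end{proof}

For $n\in\{1,2,4,\dots\}$, a \emph{block of side $n$} is a square $B=z+[0,n-1]^2$ with $z\in n\Z^2$. Its \emph{parent} is the block of side $2n$ containing it. We write $B^{(k)}$ for the square of points within distance $kn$ of $B$.

Let $Q\subset\Omega$ be a block of side $t$, and put $d(Q):=\dist(Q,\partial\Omega)$. Call $Q$ a \emph{Whitney block} if $d(Q)\le41t$ and either $t=1$ or $d(Q)\ge20t$. Every vertex of $\Omega$ lies in one: take the largest block containing it with $d(Q)\ge 20t$, or the vertex itself if there is none. To a Whitney block we attach the piece of boundary
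\[
Y(Q):=\{y\in\partial\Omega:\dist(y,Q)\le d(Q)+3t\}\subset Q^{(44)}.
\]
The second estimate says that $Q$ is well correlated with $Y(Q)$, even after a neighbourhood of any one point is removed.

\begin{lemma}\label{lem:low}
There exist $c_0,c>0$ such that for every domain $\Omega$, every Whitney block $Q$ of side $t$ and every $x\in\partial\Omega$,
\[
\sum_{y\in Y(Q):\,|y-x|\ge c_0t-1}\langle\sigma_Q\sigma_y\rangle_{\Omega/Q}^2\ge c.
\]
\end{lemma}

\begin{proof}
Let $t_0\ge10$ be a large constant and $c_0:=1/t_0$. If $t\le t_0$, the constraint involving $x$ is void, and the vertex of $\partial\Omega$ nearest to $Q$ contributes at least $c$. Assume that $t>t_0$ and write $d:=d(Q)$.

The polygon of $\Omega$ contains a vertex at distance $d$ from $Q$, and a second vertex at distance $t$ from the first. One of the two, say $a$, satisfies $|a-x|\ge t/2$. Choose a side $I$ of $Q$ whose line separates $a$ from $Q$ and is at distance at least $d-1$ from $a$. This line cuts the $(d+2t)$-neighbourhood of $Q$ into two rectangles; let $T$ be the one containing $a$. The faces that can be reached from $I$ through faces of both $T$ and $\Omega$ form a domain $D$, because a component of the intersection of two Jordan domains is a Jordan domain. Let $\mathcal A$ be the set of edges common to the polygons of $D$ and $\Omega$ that are at distance at least $t/6$ from $x$.

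Start the second walk from a face of $T$ next to $I$. By the gambler's ruin estimate, with probability at least $c/t$ it reaches distance $t$ from the line of $I$ before leaving $T\cap Q^{(2)}$. From there, with probability at least $c$, it travels to $\Lambda_{t/4}(a)$ and closes a loop around $a$ inside this box, without leaving $T$ or visiting $\Lambda_{t/5}(x)$. Indeed, it only has to follow a corridor of width $ct$ and length $Ct$. Such a loop crosses the polygon of $\Omega$. Hence the walk first leaves $D$ through $\mathcal A$ with probability at least $c/t$, and the symmetry of its Green function gives
\[
\sum_{e\in\mathcal A}h^\circ(f_e)=\kappa\sum_{e'\in I}\mathrm P_{f_{e'}}[\text{the walk first leaves $D$ through }\mathcal A]\ge c .
\]
If $y$ is an endpoint of $e\in\mathcal A$, then $h^\circ(f_e)\le\langle\sigma_I\sigma_y\rangle_{D/I}^2\le\langle\sigma_Q\sigma_y\rangle_{\Omega/Q}^2$ by Theorem~\ref{thm:harmonic} and Griffiths' inequalities. If $y\notin\partial\Omega$, replace it by a neighbour in $\partial\Omega$, at the cost of a factor $\tanh^2\beta$. The resulting vertices lie in $Y(Q)$, at distance at least $t/10$ from $x$, and each arises from a bounded number of edges.
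\end{proof}

\section{Preliminaries on the double random current}\label{sec:prelim}

\subsection{Merging vertices}

Identity \eqref{eq:switch} applies to single vertices. The next lemma extends it to blocks, up to constants.

\begin{lemma}\label{lem:merge}
Let $G$ be a finite graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For disjoint sets of vertices $U$ and $V$, we have $\drc G[U\cn V]\le\langle\sigma_U\sigma_V\rangle^2_{G/U/V}$.
\end{enumerate}
Now let $Q$ be a block. Suppose that $G$ contains $S:=Q^{(1)}$, and that the rest of $G$ is attached to $S$ only along $\partial S$.
\begin{enumerate}[label=\textup{(\roman*)},start=2]
\item If $A$ is disjoint from $S\setminus\partial S$, then $\langle\sigma_A\rangle_G\le\langle\sigma_A\rangle_{G/Q}\le C\langle\sigma_A\rangle_G$.
\item If $x\notin S$, then $\drc G[x\cn S]\ge c\langle\sigma_Q\sigma_x\rangle_{G/Q}^2$.
\end{enumerate}
\end{lemma}

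\begin{proof}
(i) Let $\mathcal K$ be the set of vertices connected to $V$. If $K\cap U=\emptyset$, then
\[
\drc G[\mathcal K=K]=W(K)\,\Big(\frac{Z^\emptyset(G\setminus K)}{Z^\emptyset(G)}\Big)^2,
\]
where $W(K)$ is a sum over pairs of currents on the subgraph induced by $K$, and is the same for $G/U$. For any graph $H\supset U$ we have $Z^\emptyset(H/U)/Z^\emptyset(H)=\sum_{A\subset U}\langle\sigma_A\rangle_H$, and this is at least as large for $H=G$ as for $H=G\setminus K$. So merging $U$ decreases each of the probabilities above, and increases that of $U\cn V$. Merge $V$ in the same way and apply \eqref{eq:switch}.

(ii) The first inequality is Griffiths'. By Theorem~\ref{thm:RSW}, with $\phi_G$-probability at least $c$ there is an open circuit in $S$ around $Q$. Condition on the innermost one and on the edges it encloses, and let $U\supset Q$ be the set of vertices on or inside it. No vertex of $A$ is strictly inside the circuit. Hence the conditional probability that every cluster meets $A$ evenly is $\langle\sigma_A\rangle_{G/U}\ge\langle\sigma_A\rangle_{G/Q}$.

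(iii) Restrict a sourceless random current on $G$ to the edges outside $S$. The restriction takes a value $\m$, with $\partial\m\subset\partial S$, with probability proportional to $w(\m)\langle\sigma_{\partial\m}\rangle_S$. On $G/Q$ the weight is $w(\m)\langle\sigma_{\partial\m}\rangle_{S/Q}$. By (ii) applied to the graph $S$, the two laws agree up to a bounded factor. The event $x\cn S$ depends only on the restrictions of $\n_1$ and $\n_2$, so
\[
\drc G[x\cn S]\ge c\,\drc{G/Q}[x\cn S]\ge c\,\drc{G/Q}[x\cn Q]=c\langle\sigma_Q\sigma_x\rangle^2_{G/Q}.\qedhere
\]
\end{proof}

\subsection{A positively associated enlargement}\label{sec:envelope}

Fix a domain $\Omega$ and extend currents by zero outside it. Under $\PP$, consider the following independent objects:
\begin{itemize}[noitemsep]
\item two Ising models $\mu^1,\mu^2$ at inverse temperature $\beta$ on the faces of $\Z^2$, with all faces outside $\Omega$ set to plus;
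\item Bernoulli variables $u_e$ of parameter $\cosh^{-2}\beta$ on the edges of $\Omega$, with $u_e:=1$ on all other edges.
\end{itemize}
We call the spins and the $u_e$ the \emph{variables}. Given the values of any set of them, the others are positively associated, and their law is increasing in the given values.

The set $\eta$ of odd edges of a sourceless random current is an even subgraph, with weight proportional to $(\tanh\beta)^{|\eta|}=e^{-2\beta|\eta|}$. It is therefore distributed as the set of edges across which $\mu^i$ changes sign; this is the Kramers--Wannier duality. Given $\eta$, the other edges carry zero current independently, with probability $1/\cosh\beta$. We may thus realize $\drc\Omega$ under $\PP$ in such a way that
\begin{equation}\label{eq:zero}
(\n_1+\n_2)_e=0\iff u_e=1\text{ and neither $\mu^1$ nor $\mu^2$ changes sign across $e$}.
\end{equation}
Define a set of edges $\xi$ by
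\[
e\notin\xi\iff u_e=1\text{ and $\mu^1=\mu^2=+$ on both sides of $e$}.
\]
Then $\{e:(\n_1+\n_2)_e>0\}\subset\xi\subset E(\Omega)$, and $\xi$ is a \emph{decreasing} function of the variables. We write $\cx$ for connections in $\xi$.

The additional edges of $\xi$ only fill holes of the current, so they create no new crossing that starts at the boundary.

\begin{lemma}\label{lem:outer}
Let $S\subset S'$ be squares such that $S$ meets $\partial\Omega$. If $S\cx\partial S'$, then $S\cn\partial S'$.
\end{lemma}

\begin{proof}
We may assume that $S\cap\partial S'=\emptyset$. Let $K$ be a cluster of $\xi$ meeting both sets, and let $K_0$ be the boundary of the unbounded component of $\mathbb R^2\setminus K$. It is a connected subgraph of $K$. If $e\in K$ has zero current, then each of the two faces next to $e$ carries a minus spin. All edges of these faces then belong to $K$, so $e\notin K_0$. Thus $\n_1+\n_2>0$ on $K_0$.

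The square $S$ meets $K$. It also contains a point of $\partial\Omega$, which lies in the closure of the unbounded component. Hence $S$ meets $K_0$. Finally, $K$ lies in the convex hull of $K_0$, so $K_0$ reaches $\partial S'$.
\end{proof}

For a square $S$, the \emph{variables in $S$} are those attached to faces and edges contained in $S$. Let $\F(S)$ be the $\sigma$-algebra generated by all the others. It determines whether a given set is connected to $S$, both in $\xi$ and in $\n_1+\n_2$.

\begin{proposition}[Blocking and mixing]\label{prop:block}
Let $S\subset S'$ be squares of positive diameter with $\dist(S,\partial S')\ge\frac1{10}\diam S'$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Given $\F(S')$ and the variables in $S$, the probability of $S\cx\partial S'$ is at most $1-c$.
\item If $X\ge0$ is a decreasing function of the variables in $S$, then $\EE[X\,|\,\F(S')]\le C\,\EE[X]$.
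\end{enumerate}
\end{proposition}

Both items come from a circuit of double pluses. Lemma~\ref{lem:merge} provides a dual circuit of zero current, and symmetry lets us choose its two signs.

\begin{proof}
Let $O$ be the event that some circuit of faces between $S$ and $\partial S'$ surrounds $S$ and crosses no edge of $\xi$. We claim that
\begin{equation}\label{eq:O}
\PP[O\,|\,\F(S'),\text{ the variables in }S]\ge c,
\end{equation}
which implies (i). The event $O$ is increasing in the variables. So we may assume that no variable of the annulus is frozen, and that all spins outside the annulus are minus. For annuli of bounded size the claim is then clear. Otherwise, choose squares $S\subset S_1\subset S_2\subset S'$ that cut the annulus into three annuli of width at least $\frac1{40}\diam S'$.

Let $\nu$ be the law of the Ising model on the faces of $S'$ with plus boundary conditions, multiplied by an independent uniform global sign. Suppose first that $\mu^1$ and $\mu^2$ are independent with law $\nu$. Then \eqref{eq:zero} describes the double random current on $S'$. By Lemma~\ref{lem:merge}(i) and Theorem~\ref{thm:RSW}, with probability at least $c$ this current does not connect $S_1$ to $\partial S_2$. In that case a circuit of faces in the middle annulus surrounds $S_1$ and crosses only edges of zero current. Each $\mu^i$ is constant along it, and the global signs make both constants plus with probability $1/4$. So $O$ is realized within the middle annulus with probability at least $c$.

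Now return to minus boundary conditions. In the random cluster representation of $\mu^1$, Theorem~\ref{thm:RSW} shows that with probability at least $c$, the inner and outer annuli each contain an open circuit around $S$ that is not connected to the boundary. So with probability at least $c$, they each contain a circuit of pluses of $\mu^1$. Given the innermost such circuit in the inner annulus and the outermost one in the outer annulus, the spins in between have plus boundary conditions, and dominate $\nu$ there. Hence every nonnegative increasing function of $\mu^1$ in the middle annulus has expectation at least $c$ times its $\nu$-expectation. Applying this to $\mu^1$ and then to $\mu^2$ proves \eqref{eq:O}.

For (ii), \eqref{eq:O} gives $\EE[X\,|\,\F(S')]\le C\,\EE[X\mathbf 1_O\,|\,\F(S')]$. On $O$, condition further on the outermost circuit realizing $O$ and on all variables that it does not enclose. The enclosed spins have plus boundary conditions, so the enclosed variables dominate their unconditioned law. The conditional expectation of $X$ is therefore at most $\EE[X]$.
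\end{proof}

\section{Connections to the boundary: proof of Theorem~\ref{thm:main}}\label{sec:proof}

A \emph{boundary block} is a block that meets $\partial\Omega$. Let $\mathcal B(n)$ be the set of boundary blocks of side $n$. For a block $B$, put
\[
\widehat B:=B^{(13)},\qquad\F_B:=\F(B^{(2)}).
\]
We first bound the expected number of boundary blocks that are reached, and then deduce both halves of the theorem.

\subsection{The expected number of boundary blocks that are reached}

For $B\in\mathcal B(n)$ and a power of two $\rho\le n$, let
\[
N_\rho(B):=\#\{b\in\mathcal B(\rho):\ b\subset B,\ \widehat b\cx\partial B^{(1)}\}.
\]

\begin{proposition}[Conditional first moment]\label{prop:first}
For every domain $\Omega$ and all such $B$ and $\rho$,
\[
\EE[N_\rho(B)\,|\,\F_B]\le C.
\]
\end{proposition}

A boundary block may intersect $\Omega$ in a complicated way. We therefore cover both ends of a connecting path by Whitney blocks, which are full squares of $\Omega$. Lemma~\ref{lem:low} trades these for boundary vertices, and Lemma~\ref{lem:up} bounds the resulting sum.

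\begin{proof}
The count $N_\rho(B)$ is a decreasing function of the variables in $B^{(1)}$. By Proposition~\ref{prop:block}(ii), it suffices to bound its unconditional expectation. Since $N_\rho(B)\le(n/\rho)^2$, we may assume that $n/\rho$ exceeds a large constant.

For powers of two $t,t'\le n/10$, let $\mathcal W(t,t')$ be the set of pairs $(Q,Q')$ of Whitney blocks of sides $t$ and $t'$ that both meet $B^{(1)}$ and satisfy $\dist(Q,Q')\ge n/2$. We first show that
\begin{equation}\label{eq:pairs}
\sum_{(Q,Q')\in\mathcal W(t,t')}\PP[Q\cn Q']\le C.
\end{equation}
By symmetry, assume that $t\le t'$. For such a pair and $x,y\in\partial\Omega$, Griffiths' inequalities and two applications of Lemma~\ref{lem:merge}(ii) give
\[
\langle\sigma_x\sigma_Q\rangle_{\Omega/Q}\,\langle\sigma_Q\sigma_{Q'}\rangle_{\Omega/Q/Q'}\,\langle\sigma_{Q'}\sigma_y\rangle_{\Omega/Q'}\le\langle\sigma_x\sigma_y\rangle_{\Omega/Q/Q'}\le C\langle\sigma_x\sigma_y\rangle_\Omega .
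\]
(The lemma is not needed for a block of side $1$.) Square this and sum over $y$, then over $x$, using Lemma~\ref{lem:low} each time. Together with Lemma~\ref{lem:merge}(i), this yields
\[
\PP[Q\cn Q']\le\langle\sigma_Q\sigma_{Q'}\rangle^2_{\Omega/Q/Q'}\le C\sum_{x\in Y(Q)}\ \sum_{y\in Y(Q'):\,|y-x|\ge c_0t'-1}\langle\sigma_x\sigma_y\rangle_\Omega^2 .
\]
In the last sum, $x\in B^{(6)}$ and $|x-y|\ge\max\{c_0t'-1,\ n/2-88t'\}\ge cn$. For fixed $t$ and $t'$, each $(x,y)$ appears for a bounded number of pairs $(Q,Q')$. So \eqref{eq:pairs} follows from Lemma~\ref{lem:up}.

Now suppose that $b$ is counted in $N_\rho(B)$. By Lemma~\ref{lem:outer}, a path of positive current in $B^{(1)}$ runs from $\widehat b$ to $\partial B^{(1)}$. Take an initial piece of diameter $\rho$ and a final piece of diameter $n/4$, and cover their vertices by Whitney blocks.
\begin{itemize}[noitemsep]
\item The initial piece lies in $b^{(14)}$, hence within distance $15\rho$ of $\partial\Omega$. Its blocks have sides at most $\rho$, and these sides add up to at least $\rho$.
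\item The final piece lies within distance $2n$ of $\partial\Omega$, and at distance at least $3n/4$ from $B$. Its blocks have sides at most $n/10$, and these sides add up to at least $n/4$.
\end{itemize}
Blocks of the first kind are at distance at least $n/2$ from blocks of the second kind. Therefore
\[
\mathbf 1[b\text{ is counted}]\le\sum_{t\le\rho}\ \sum_{t'\le n/10}\frac t\rho\cdot\frac{4t'}n\sum_{\substack{(Q,Q')\in\mathcal W(t,t')\\ Q\cap b^{(14)}\ne\emptyset}}\mathbf 1[Q\cn Q'],
\]
where $t$ and $t'$ run over powers of two. A block of side at most $\rho$ meets $b^{(14)}$ for a bounded number of $b$. Summing over $b$ and using \eqref{eq:pairs}, we conclude that
\[
\EE[N_\rho(B)]\le C\sum_{t\le\rho}\frac t\rho\ \sum_{t'\le n/10}\frac{t'}n\le C.\qedhere
\]
\end{proof}

From now on, $\Omega\supset\Lambda_{2R}$ and $R\ge100$, and $n_0$ is the largest power of two not exceeding $R/100$. If $B$ is a boundary block of side at most $n_0$, then $\widehat B$ is disjoint from $\Lambda_R$. We will also use repeatedly that when $B^{(1)}$ is disjoint from $\Lambda_R$, every $b\in\mathcal B(\rho)$ with $b\subset B$ and $\Lambda_R\cx\widehat b$ is counted in $N_\rho(B)$.

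\begin{corollary}\label{cor:first}
For every power of two $\rho\le n_0$, we have $\sum_{b\in\mathcal B(\rho)}\PP[\Lambda_R\cx\widehat b\,]\le C$.
\end{corollary}

\begin{proof}
For $k\ge1$, consider the blocks $B$ of side $2^kn_0$ that contain some $x\in\partial\Omega$ with $2^kR\le|x|<2^{k+1}R$. There are at most $C$ of them for each $k$, and every $b\in\mathcal B(\rho)$ lies in such a block for some $k$. The square $\widehat B$ is disjoint from $\Lambda_{2^{k-1}R}$. So if $b\subset B$ and $\Lambda_R\cx\widehat b$, then the event $A_k:=\{\Lambda_R\cx\partial\Lambda_{2^{k-1}R}\}$ occurs, and $A_k\in\F_B$. Proposition~\ref{prop:block}(i), applied in $k-1$ successive annuli, gives $\PP[A_k]\le(1-c)^{k-1}$. By Proposition~\ref{prop:first}, the blocks $b\subset B$ contribute at most $\EE[\mathbf 1_{A_k}N_\rho(B)]\le C(1-c)^{k-1}$, which is summable in $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

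For the lower bound, Proposition~\ref{prop:first} is used twice. It transfers a first moment bound from vertices to blocks, and it shows that each dyadic scale contributes a bounded amount to the second moment.

\begin{proof}[Proof of the lower bound]
If $R<100$, it suffices to require $u_e=0$ along a shortest path from $\Lambda_R$ to $\partial\Omega\cap\Lambda_{3R}$. Assume that $R\ge100$, and let $Q$ be a Whitney block containing the origin. Since $d(Q)\le3R$, its side is at most $3R/20$. Hence $Q^{(1)}\subset\Lambda_R$ and $Y(Q)\subset\Lambda_{3.6R}$.

Fix a power of two $\rho\le n_0$, write $n_0=2^J\rho$, and let $\mathcal B'$ be the set of blocks of side $\rho$ that meet $Y(Q)$. Put
\[
M:=\#\{x\in Y(Q):\Lambda_R\cn x\},\qquad N:=\#\{b\in\mathcal B':\Lambda_R\cn b^{(2)}\}.
\]
Lemmas~\ref{lem:merge}(iii) and~\ref{lem:low} give $\EE[M]\ge c$. A block $b\in\mathcal B'$ contributes at most $\mathbf 1[\Lambda_R\cn b^{(2)}]\,N_1(b)$ to $M$, and the indicator is $\F_b$-measurable. By Proposition~\ref{prop:first},
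\begin{equation}\label{eq:EN}
c\le\EE[M]\le C\,\EE[N].
\end{equation}

We turn to the pairs $(b_1,b_2)$ counted by $N^2$. Those for which $b_1^{(2)}$ and $b_2^{(2)}$ intersect contribute at most $C\,\EE[N]\le C$ to $\EE[N^2]$, by Corollary~\ref{cor:first}. For any other pair, take the largest $j\le J$ such that the blocks $B_1\supset b_1$ and $B_2\supset b_2$ of side $2^j\rho$ satisfy $B_1^{(2)}\cap B_2^{(2)}=\emptyset$. We group the pairs according to $(B_1,B_2)$.

If $j<J$, the parents of $B_1$ and $B_2$ are within distance $8\cdot2^j\rho$ of each other. Hence $B_1^{(2)}\cup B_2^{(2)}\subset\widehat B_1$, and there are at most $C$ choices of $B_2$ for each $B_1$. Conditioning on $\F_{B_1}$ and then on $\F_{B_2}$, we see from Proposition~\ref{prop:first} that the group contributes at most
\[
\EE\big[\mathbf 1[\Lambda_R\cx\widehat B_1]\,N_\rho(B_1)N_\rho(B_2)\big]\le C\,\PP[\Lambda_R\cx\widehat B_1].
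\]
By Corollary~\ref{cor:first}, the total for each $j<J$ is at most $C$. For $j=J$ there are at most $C$ groups, and each contributes at most $\EE[N_\rho(B_1)N_\rho(B_2)]\le C$. Thus
\begin{equation}\label{eq:EN2}
\EE[N^2]\le C(J+1).
\end{equation}

If $r\ge3$, let $\rho$ be the largest power of two not exceeding $\min\{r/3,n_0\}$. Then $N>0$ implies $\Lambda_R\cn\partial_r\Omega\cap\Lambda_{4R}$. By \eqref{eq:EN}, \eqref{eq:EN2} and the Cauchy--Schwarz inequality,
\[
\PP[N>0]\ge\frac{\EE[N]^2}{\EE[N^2]}\ge\frac c{J+1}\ge\frac c{\log(2R/r)}.
\]
If $r<3$, take $\rho=1$ and argue in the same way with $M$, which then satisfies $M\le N$.
\end{proof}

For the upper bound, we attach to each boundary block the conditional probability $p$, given the variables far from it, that $\Lambda_R$ is connected to its share of $\partial_r\Omega$. By FKG, $-\log(1-p)$ is subadditive when blocks are grouped. Averaging over one more annulus lowers it by an amount of order $p^2$, since that annulus may block the connection. The first moment bound turns these gains into the recursion satisfied by the survival probability of a critical branching process.

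\begin{proof}[Proof of the upper bound]
We may assume that $R\ge1000r$. Let $\rho$ be the smallest power of two that is at least $r$, and write $n_0=2^J\rho$, so that $J\ge c\log(2R/r)$. For $0\le j\le J$ and $B\in\mathcal B_j:=\mathcal B(2^j\rho)$, define
\[
E_B:=\bigcup_{b\in\mathcal B_0:\,b\subset B}\{\Lambda_R\cx b^{(1)}\},\qquad p_B:=\PP[E_B\,|\,\F_B].
\]
Proposition~\ref{prop:block}(i) provides an absolute constant $\alpha>0$ such that
\begin{equation}\label{eq:alpha}
p_B\le\PP[\Lambda_R\cx B^{(1)}\,|\,\F_B]\le(1-\alpha)\,\mathbf 1[\Lambda_R\cx B^{(2)}].
\end{equation}
Set
\[
\Phi(p):=-\log(1-p),\qquad\Psi_j:=\sum_{B\in\mathcal B_j}\EE[\Phi(p_B)].
\]
The squares $b^{(1)}$ with $b\in\mathcal B_0$ cover $\partial_r\Omega$, and $p\le\Phi(p)$. Hence
\begin{equation}\label{eq:top}
\PP[\Lambda_R\cn\partial_r\Omega]\le\sum_{B\in\mathcal B_J}\PP[E_B]\le\Psi_J .
\end{equation}

Let $j<J$ and $A\in\mathcal B_{j+1}$. The event $E_A$ is the union of the events $E_B$ over the blocks $B\in\mathcal B_j$ contained in $A$. For these blocks $\F_A\subset\F_B$, and we put $q_B:=\PP[E_B\,|\,\F_A]=\EE[p_B\,|\,\F_A]$. The complements of the events $E_B$ are increasing in the variables. The FKG inequality given $\F_A$ yields $1-p_A\ge\prod_B(1-q_B)$, that is,
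\begin{equation}\label{eq:subadd}
\Phi(p_A)\le\sum_{B\in\mathcal B_j:\,B\subset A}\Phi(q_B).
\end{equation}
Since $B^{(2)}\subset A^{(1)}$, applying \eqref{eq:alpha} to $B$ and then to $A$ shows that $\PP[p_B>0\,|\,\F_A]\le1-\alpha$. By the Cauchy--Schwarz inequality, $q_B^2\le(1-\alpha)\,\EE[p_B^2\,|\,\F_A]$. The function $\Phi(p)-p^2/2$ is convex on $[0,1)$, so Jensen's inequality gives
\[
\EE[\Phi(q_B)]\le\EE[\Phi(p_B)]-\tfrac12\EE[p_B^2-q_B^2]\le\EE[\Phi(p_B)]-\tfrac\alpha2\,\EE[p_B^2].
\]
Inserting this into \eqref{eq:subadd} and summing over $A$, we get
\begin{equation}\label{eq:gain}
\Psi_{j+1}\le\Psi_j-\tfrac\alpha2\sum_{B\in\mathcal B_j}\EE[p_B^2].
\end{equation}
By \eqref{eq:alpha} again, $\alpha\Phi(p_B)\le p_B$, and $p_B=0$ unless $\Lambda_R\cx\widehat B$. The Cauchy--Schwarz inequality and Corollary~\ref{cor:first} give
\[
(\alpha\Psi_j)^2\le\Big(\sum_{B\in\mathcal B_j}\EE[p_B]\Big)^2\le\Big(\sum_{B\in\mathcal B_j}\PP[\Lambda_R\cx\widehat B]\Big)\Big(\sum_{B\in\mathcal B_j}\EE[p_B^2]\Big)\le C\sum_{B\in\mathcal B_j}\EE[p_B^2].
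\]
Together with \eqref{eq:gain}, this shows that
\[
\Psi_{j+1}\le\Psi_j-c\Psi_j^2\qquad\text{for }0\le j<J.
\]
If $\Psi_J>0$, it follows that $1/\Psi_{j+1}\ge1/\Psi_j+c$ for every $j<J$. In all cases $\Psi_J\le1/(cJ)\le C/\log(2R/r)$, and \eqref{eq:top} completes the proof.
\end{proof}

\end{document}
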